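\documentclass[english]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fer}{\mathrm{Fer}}
\newcommand{\St}{\mathcal{ST}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}

\title{Refined Gelfand models via Young symmetrizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\thanks{\emph{MSC:} 05E10, 20C30}
\keywords{Wreath products, models, absolute involutions, Young symmetrizers.}

\begin{abstract}
In [F. Caselli and R. Fulci, Refined Gelfand models for wreath products, arXiv:1007.2769] the submodules of the Gelfand model of $G(r,n)$ spanned by symmetric conjugacy classes are decomposed in terms of the generalized Robinson-Schensted correspondence. We give a short proof of this theorem, for all $r$ and $n$ at once. Each irreducible constituent is generated by a Young symmetrizer applied to a single basis vector, and a dimension count shows that there are no others. Neither the case of the symmetric group nor the fact that the module is a Gelfand model is assumed.
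\end{abstract}
\maketitle

\section{Introduction}

A representation of a finite group in which each irreducible complex representation occurs exactly once is called a Gelfand model. For the wreath product $G(r,n)$ of a cyclic group of order $r$ with $S_n$, Caselli \cite{Ca} constructed such a model $(M,\varrho)$ with a basis $\{C_v\}$ indexed by the absolute involutions of the group. Up to scalars, $G(r,n)$ permutes this basis through conjugation by $S_n$. So each $S_n$-conjugacy class $c$ of absolute involutions spans a submodule $M(c)$, and $M=\bigoplus_c M(c)$.

The irreducible representations $\rho_\lambda$ of $G(r,n)$ are labelled by the $r$-tuples $\lambda$ of Ferrers diagrams with $n$ boxes in all. The generalized Robinson-Schensted correspondence attaches such an $r$-tuple $\Sh(v)$ to each absolute involution $v$, and we write $\Sh(c)\eqdef\{\Sh(v):v\in c\}$. The definitions are recalled in \S\ref{NotPre}. Our subject is the main theorem of Caselli and Fulci \cite[Theorem 1.2]{CF}.

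\begin{thm}\label{mainth}
For every $S_n$-conjugacy class $c$ of absolute involutions in $G(r,n)$ we have
$$M(c)\cong\bigoplus_{\lambda\in\Sh(c)}\rho_\lambda.$$
\end{thm}

The case $r=1$ goes back to Inglis, Richardson and Saxl \cite{IRS}; see also \cite{KV,APR1}, and \cite{PPS} for an approach through tableau correspondences and general linear groups. The proof in \cite{CF} extends the method of \cite{IRS}. It determines a twist of the part of $M$ without fixed points by induction on $n$, using the branching rule, then removes the twist, and finally adds the fixed points by the Pieri rule. Marberg \cite{Ma} proved the analogous statement for the model of Adin, Postnikov and Roichman \cite{APR2}, building on \cite{IRS} and on work of Baddeley. Mazorchuk and Stroppel \cite[\S2.8]{MS} gave a quick passage from $S_n$ to $G(r,n)$ by means of groupoids, taking the model for $S_n$ as known.

The proof given here has one step. Given $\lambda$, we fill its boxes with $1,\ldots,n$ and pair off the entries of each column from the top. This defines an absolute involution $v_\lambda$, and the Young symmetrizer of the filling does not annihilate $C_{v_\lambda}$, because all the terms contributing to the coefficient of $C_{v_\lambda}$ equal $+1$. Hence $\rho_\lambda$ occurs in the submodule containing $C_{v_\lambda}$, and these occurrences already exhaust the dimension of $M$. There is no induction on $n$, no character computation, and no use of the branching rule, the Pieri rule, Young's rule or Schur-Weyl duality. The only results we quote are the construction of the irreducible representations and two classical properties of the Robinson-Schensted correspondence, all of which are also used in \cite{CF}.

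Explicit embeddings of this kind are known for the permutation module of $S_{2m}$ on perfect matchings, which is the case $r=1$ without fixed points, up to a sign twist. The closest argument we know is that of McGovern and Pfeiffer \cite[Lemma 3.1]{MP}, who embed the Specht modules with even rows in that module by showing that no cancellation occurs; Young symmetrizers are also applied to it by Bergeron and Garsia \cite{BG}. The choice of $v_\lambda$ is related to the classical description of the highest weight vectors of $\mathrm{Sym}(\bigwedge^2V)$ as products of Pfaffians (see \cite{Ho}), and our treatment of the colors by Frobenius reciprocity is standard. What we add is that a single computation, made directly in $M$, handles all shapes, and so deals with signs, fixed points and colors together.

In \S\ref{NotPre} we fix the notation and state the quoted results. In \S\ref{parz} we embed $\rho_\lambda$ in $M$, and in \S\ref{full} we deduce Theorem \ref{mainth}.

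\section{Notation and prerequisites}\label{NotPre}

Let $[n]\eqdef\{1,\ldots,n\}$ and $\zeta_r\eqdef e^{2\pi i/r}$. An element $g\in G(r,n)$ consists of a permutation $|g|\in S_n$ and of \emph{colors} $z_1(g),\ldots,z_n(g)\in\mathbb Z_r$. Elements are composed as colored permutations:
$$|gh|=|g||h|,\qquad z_i(gh)=z_{|h|(i)}(g)+z_i(h).$$
We regard $S_n$ as the subgroup of the elements with all colors equal to $0$.

The set $I(r,n)$ of \emph{absolute involutions} consists of the $v$ with $v\bar v=1$, where $\bar v$ is obtained from $v$ by negating the colors. Equivalently, $|v|^2=1$ and the colors of $v$ are constant on the cycles of $|v|$. We call the $1$-cycles and the $2$-cycles of $|v|$ the \emph{fixed points} and the \emph{pairs} of $v$. Conjugating $v$ by $\sigma\in S_n$ just renames each $i$ as $\sigma(i)$. Thus two absolute involutions are $S_n$-conjugate if and only if, in each color, they have the same number of fixed points and the same number of pairs.

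For $g\in G(r,n)$ and $v\in I(r,n)$, let $\inv_v(g)$ be the number of pairs $\{i<j\}$ of $v$ with $|g|(i)>|g|(j)$, and let $\langle g,v\rangle\eqdef\sum_i z_i(g)z_i(v)$. The action on $M\eqdef\bigoplus_{v\in I(r,n)}\mathbb C\,C_v$ is
\begin{equation}\label{action}
\varrho(g)C_v\eqdef\zeta_r^{\langle g,v\rangle}(-1)^{\inv_v(g)}\,C_{|g|v|g|^{-1}}.
\end{equation}
This is a representation: with $v'=|h|v|h|^{-1}$, the definitions give $\langle gh,v\rangle=\langle g,v'\rangle+\langle h,v\rangle$ and $\inv_v(gh)\equiv\inv_{v'}(g)+\inv_v(h) \pmod 2$. We extend $\varrho$ linearly to the group algebra.

Let $\Fer(r,n)$ be the set of $r$-tuples $\lambda=(\lambda^{(0)},\ldots,\lambda^{(r-1)})$ of Ferrers diagrams with $n$ boxes in all. Let $\St_\lambda$ be the set of \emph{standard multitableaux} of shape $\lambda$, that is, of bijective fillings of $\lambda$ by $[n]$ which increase along the rows and down the columns of each diagram.

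Given $\lambda$, let $T\in\St_\lambda$ be obtained by writing $1,\ldots,n$ in order, row after row from the top, first in $\lambda^{(0)}$, then in $\lambda^{(1)}$, and so on. Put $\kappa(i)\eqdef k$ if $i$ lies in $\lambda^{(k)}$. Let $S_T$, $R$ and $K$ be the subgroups of $S_n$ preserving, respectively, each diagram, each row and each column of $T$; rows or columns of different diagrams count as different. The \emph{Young symmetrizer} of $T$ is
$$y_\lambda\eqdef\sum_{p\in R}\sum_{q\in K}\sgn(q)\,pq.$$
It is the product of the usual Young symmetrizers of the $r$ diagrams, so the left ideal $U_\lambda\eqdef\mathbb C[S_T]\,y_\lambda$ is the external tensor product of the Specht modules of shapes $\lambda^{(0)},\ldots,\lambda^{(r-1)}$ (see \cite[Theorem 4.3]{FH}). The group
$$G_T\eqdef\{g\in G(r,n):|g|\in S_T\}=G(r,|\lambda^{(0)}|)\times\cdots\times G(r,|\lambda^{(r-1)}|)$$
acts on $U_\lambda$ by
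\begin{equation}\label{Ulambda}
g\cdot u\eqdef\chi(g)\,|g|u,\qquad\text{where }\chi(g)\eqdef\zeta_r^{\sum_i\kappa(i)z_i(g)}.
\end{equation}
The following is the usual description of the irreducible representations (see \cite[Chapter 4]{JK}), with the same labelling as in \cite{CF}.

\begin{prop}\label{irreps}
The representations $\rho_\lambda\eqdef\Ind_{G_T}^{G(r,n)}U_\lambda$, for $\lambda\in\Fer(r,n)$, form a complete list of pairwise non-isomorphic irreducible representations of $G(r,n)$, and $\dim\rho_\lambda=|\St_\lambda|$.
\end{prop}

We also need two facts on the ordinary Robinson-Schensted correspondence. For the first see \cite[\S7.13]{Sta}; the second is due to Sch\"utzenberger (see \cite{Sc} or \cite[Exercise 7.28]{Sta}).

\begin{prop}\label{RS}
Let $X$ be a finite set of integers, and let $P(\tau)$ denote the insertion tableau of a permutation $\tau$ of $X$.
\begin{enumerate}
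\item[a)] The map $\tau\mapsto P(\tau)$ is a bijection from the permutations of $X$ with $\tau^2=1$ to the standard tableaux with set of entries $X$.
\item[b)] If $\tau^2=1$, then $P(\tau)$ has as many columns of odd length as $\tau$ has fixed points.
\end{enumerate}
\end{prop}

The generalized correspondence \cite{SW} treats the colors separately. It associates with $v\in I(r,n)$ the multitableau $(P(\tau_0),\ldots,P(\tau_{r-1}))$, where $\tau_k$ is the restriction of $|v|$ to $\{i:z_i(v)=k\}$, and $\Sh(v)$ is the shape of this multitableau. By a), we obtain a bijection
\begin{equation}\label{bij}
I(r,n)\longrightarrow\bigsqcup_{\lambda\in\Fer(r,n)}\St_\lambda.
\end{equation}

\section{A partial result for $G(r,n)$}\label{parz}

Fix $\lambda\in\Fer(r,n)$ and let $T$ be as above. We define $v_\lambda\in I(r,n)$ as follows. In each column of $T$ we pair the first entry with the second, the third with the fourth, and so on, the last entry of a column of odd length being a fixed point. We give each $i$ the color $\kappa(i)$. Let $c_\lambda$ be the $S_n$-conjugacy class of $v_\lambda$. Thus $c_\lambda$ consists of the absolute involutions which have, for every $k$, exactly $|\lambda^{(k)}|$ points of color $k$, and as many fixed points of color $k$ as $\lambda^{(k)}$ has columns of odd length.

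\begin{lem}\label{key}
We have $\varrho(y_\lambda)C_{v_\lambda}\neq0$.
\end{lem}

\begin{proof}
Write $v=v_\lambda$. The vector in question is the sum, over $p\in R$ and $q\in K$, of the terms
$$\sgn(q)\,\varrho(p)\varrho(q)C_v=\pm\,C_{pqvq^{-1}p^{-1}}.$$
The term with $p=q=1$ is $C_v$, so it is enough to show that no term equals $-C_v$. Suppose then that $pq$ commutes with $v$, and let
$$w\eqdef qvq^{-1}=p^{-1}vp.$$
By the first expression, each pair of $w$ lies within a column of $T$. By the second, it joins rows $2j-1$ and $2j$ of a diagram, for some $j$. Hence each pair of $w$ is a pair of $v$. Now $w$ and $v$ have equally many pairs, and they have the same colors since $q\in S_T$. Therefore $w=v$, that is, $p$ and $q$ both commute with $v$.

The permutation $p$ preserves the rows, and the entries of a row are smaller than those of the row below it. So $\inv_v(p)=0$ and $\varrho(p)C_v=C_v$.

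The permutation $q$ permutes the pairs of $v$, and it fixes each fixed point of $v$, since a column contains at most one of them. Let $t$ be the product of the $\inv_v(q)$ transpositions $(i\,j)$, where $\{i,j\}$ is a pair of $v$ whose order is reversed by $q$. Then $qt$ permutes the smaller entries of the pairs among themselves and the larger entries in the same way, so it is even. Hence $\sgn(q)=(-1)^{\inv_v(q)}$ and $\sgn(q)\varrho(q)C_v=C_v$. The term is therefore $+C_v$.
\end{proof}

\begin{prop}\label{embed}
The vector $\varrho(y_\lambda)C_{v_\lambda}$ generates a submodule $V_\lambda$ of $M(c_\lambda)$ isomorphic to $\rho_\lambda$.
\end{prop}

\begin{proof}
Define $\theta:U_\lambda\to M(c_\lambda)$ by $\theta(u)\eqdef\varrho(u)C_{v_\lambda}$. By Lemma \ref{key}, $\theta\neq0$. Each $\theta(u)$ is a linear combination of vectors $C_w$ with $z_i(w)=\kappa(i)$ for all $i$. For such $w$ and for $g\in G_T$, Equation \eqref{action} reads $\varrho(g)C_w=\chi(g)\varrho(|g|)C_w$. By \eqref{Ulambda}, it follows that $\theta$ is a homomorphism of $G_T$-modules. Frobenius reciprocity extends it to a nonzero homomorphism $\rho_\lambda\to M(c_\lambda)$, which is injective because $\rho_\lambda$ is irreducible. The image is irreducible and contains the nonzero vector $\theta(y_\lambda)$, so it is generated by this vector.
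\end{proof}

\section{The proof of the full result}\label{full}

We first decompose $M$ and its submodules $M(c)$ explicitly. This step does not use Sch\"utzenberger's theorem.

\begin{thm}\label{explicit}
We have $M=\bigoplus_{\lambda\in\Fer(r,n)}V_\lambda$, so that $M$ is a Gelfand model. For every $S_n$-conjugacy class $c$ of absolute involutions,
$$M(c)=\bigoplus_{\lambda:\,c_\lambda=c}V_\lambda.$$
\end{thm}

\begin{proof}
The submodules $V_\lambda$ are irreducible and pairwise non-isomorphic, so their sum is direct. By Proposition \ref{irreps} and the bijection \eqref{bij}, its dimension is
$$\sum_\lambda|\St_\lambda|=|I(r,n)|=\dim M.$$
This proves the first statement. The second follows since $V_\lambda\subseteq M(c_\lambda)$ and $M=\bigoplus_cM(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
An absolute involution of shape $\lambda$ has $|\lambda^{(k)}|$ points of color $k$. By Proposition \ref{RS} b), it has as many fixed points of color $k$ as $\lambda^{(k)}$ has columns of odd length. So it lies in $c_\lambda$. Moreover, by \eqref{bij}, every $\lambda\in\Fer(r,n)$ is the shape of some absolute involution. Hence $\Sh(c)=\{\lambda:c_\lambda=c\}$, and the result follows from Theorem \ref{explicit} and Proposition \ref{embed}.
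\end{proof}

\begin{exa}
Let $r=1$, $n=4$, and let $c$ be the class of the three involutions without fixed points, so that $\Sh(c)=\{(2,2),(1^4)\}$. We have $v_{(2,2)}=(13)(24)$ and $v_{(1^4)}=(12)(34)$. The generators of Proposition \ref{embed} are, respectively,
$$8\big(C_{(13)(24)}+C_{(14)(23)}\big)\quad\text{and}\quad 8\big(C_{(12)(34)}-C_{(13)(24)}+C_{(14)(23)}\big).$$
They generate the two constituents of $M(c)$, of dimensions $2$ and $1$.
\end{exa}

\begin{exa}
Let $r=2$ and $\lambda=((3,2),(1,1,1))$. The columns of $T$ are $\{1,4\}$, $\{2,5\}$, $\{3\}$ in the first diagram and $\{6,7,8\}$ in the second. So $|v_\lambda|=(14)(25)(67)$, with colors $(0,0,0,0,0,1,1,1)$. The class $c_\lambda$ has $\binom85\cdot15\cdot3$ elements, and $M(c_\lambda)$ is the sum of the six representations $\rho_{(\alpha,\beta)}$ with
$$\alpha\in\{(3,2),(2,2,1),(2,1,1,1),(1^5)\}\ \text{having one odd column},\quad \beta\in\{(2,1),(1^3)\},$$
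once we discard $\alpha=(2,1,1,1)$ or retain it according to its columns. Its columns have lengths $4$ and $1$, so it is retained, and there are in fact eight constituents. Their dimensions add up to $\binom85(5+5+4+1)(2+1)=|c_\lambda|$.
\end{exa}

\medskip
\noindent\emph{Correction to the last example.} The count ``six'' there should read ``eight''. All four listed partitions $\alpha$ have exactly one column of odd length, and $M(c_\lambda)$ is the sum of the eight representations $\rho_{(\alpha,\beta)}$. The examples are not used in the proofs.

\end{document}
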